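\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\frakX}{\mathfrak{X}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfZ}{\mathbf{Z}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Aut}{Aut}

\title[Tropical counts on Fano manifolds]{Toric degenerations and tropical
counts on Fano manifolds: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

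\begin{abstract}
Nishinou's theorem compares tropical curves with rational curves on a Fano
manifold which degenerates to a toric Fano variety with a small resolution.
We show that one of its two equalities is false in general, already for the
flag manifold $F_3$. We give a short proof of the other equality in full
generality, and of the failing one under a necessary and sufficient
condition. This condition holds for quadrics, and for point constraints in
dimension at most three. No correspondence theorem is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Rational curves in a toric variety can be counted by tropical curves
\cite{M,NS}. In \cite{N}, Nishinou proposed to carry this over to a Fano
manifold $X_t$ which degenerates to a toric Fano variety $X_0$ with a small
resolution. His main theorem \cite[Theorem 3.24]{N} asserts that
\begin{equation}\label{eq:claim}
 N_{X_t}=N_{X_0}=N_{trop}.
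\end{equation}
The three numbers count rational curves in $X_t$, rational curves in $X_0$
and tropical curves, subject to corresponding incidence conditions. The proof
rests on the correspondence theorem of \cite{NS} and on results of
\cite{NNU}. (All references to \cite{N} are to the arXiv text.)

We cannot prove \eqref{eq:claim} in the stated generality, because it is
false. For the degeneration of $F_3$ treated in \cite{N}, there is a problem
satisfying all the hypotheses whose Gromov-Witten invariant is $1$ and whose
tropical count is $0$. The missing curve moves into the toric boundary as
$t\to0$. What we prove is the following.
\begin{itemize}
\item The equality $N_{X_0}=N_{trop}$ always holds, and this number is
independent of the choices. It also counts those curves in $X_t$ which come
from torically transverse curves. Thus the second theorem of Nishinou
\cite[Theorem 3.27]{N} holds in full.
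\item The equality $N_{X_t}=N_{X_0}$ holds if and only if the limits of the
curves in $X_t$ satisfy a numerical inequality, which we call tameness.
In that case we obtain the Gromov-Witten invariant. We give two sufficient
conditions which can be checked on $X_0$.
\end{itemize}

The main step is the correspondence with tropical curves. We read off a tree
from the mutual distances of the special points of a curve over a valued
field. For each tree, a change of variables turns the evaluation map into
a homomorphism of tori, whose degree is a determinant. The rest of the proof
consists of one parameter count and the implicit function theorem.

Several proofs of the correspondence are known. Those of \cite{NS,MR}
degenerate the toric variety and use logarithmic geometry, and those of
\cite{G,R} tropicalize moduli spaces. The closest to ours, and the most
elementary we know, is Tyomkin's \cite{T}, which also covers cross-ratio
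conditions and positive characteristic. The idea that the incidence equations
deform a homomorphism of tori is taken from there. Here we remove the
deformation by a substitution, so no scheme of solutions has to be studied,
and we do not need stable reduction. Our coordinates are the usual nested set
coordinates on $M_{0,m}$ (see \cite{DP}), and the use of determinants as
multiplicities follows \cite{GKM}. The use of the small resolution goes back
to \cite{NNU}, and the plan of deforming curves and taking limits is that of
\cite{N}. It is well known that tropical counts do not see curves in the
boundary (see for example \cite{CL}), but we have not found the failure of
\eqref{eq:claim} in the literature.

The paper is arranged as follows. Section \ref{sec:deg} fixes the setting.
Section \ref{sec:main} contains the proof, and ends with the main result
(Theorem \ref{thm:main}) and the two sufficient conditions (Corollary
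\ref{cor:criteria}). Section \ref{sec:ex} gives examples and counterexamples.

\section{Toric degeneration}\label{sec:deg}

Let $X$ be a Fano manifold of dimension $n\ge2$. Let $\frakX\to B$ be a proper
flat family over a neighbourhood $B\subset\bC$ of $[0,1]$, with $X_1=X$ and
with $X_t$ smooth for $0<t\le1$. We assume that $X_0$ is a toric Fano variety
with a \emph{small resolution} $\widetilde X_0$, that is, its fan has a smooth
refinement with the same rays. Write $N$ for the lattice of the fan,
$T=N\otimes\bC^*$ for the open orbit and $W=X_0\setminus T$ for the boundary.

As in \cite{N}, let $\phi_t\colon X_t\to X_0$ be the gradient Hamiltonian flow
of a K\"ahler form. We use only that over the smooth locus of $X_0$ it is
a diffeomorphism depending smoothly on $t\ge0$, with $\phi_0$ the identity.
In \cite{N} the base is rescaled to bring $X_1$ close to $X_0$. We work instead
with $X_t$ for small $t>0$, and identify its homology with that of $X$.

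Every maximal cone contains a basis of $N$ made of ray generators, so the
$\bQ$-Cartier divisor $K_{X_0}$ is Cartier and $X_0$ is Gorenstein. Hence, near
$X_0$, the divisors $-K_{X_t}$ come from one relatively ample line bundle.
Let $c(\varphi)$ denote its degree on a stable map $\varphi$. Stable maps of
fixed degree, genus and number of markings to a projective space form
a compact space \cite{FP}. So a sequence of $l$-marked rational stable maps to
$X_{t_k}$, with $t_k\to0$ and $c(\varphi)$ fixed, has a subsequence converging
to a stable map to $X_0$ with the same $c(\varphi)$.

Let $\varphi\colon\bP^1\to X_0$ be nonconstant. All but finitely many points
$p_1,\dots,p_e$ map to one orbit $O$, which we call the \emph{orbit of}
$\varphi$. It is a torus, so if $\varphi(\infty)\in O$ we have
\begin{equation}\label{eq:map}
 \varphi(z)=g\prod_{j=1}^e(z-p_j)^{v_j},\qquad g\in O,\quad \sum_j v_j=0,
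\end{equation}
where the $v_j$ are nonzero cocharacters of $O$. Conversely, every such formula
defines a map to $X_0$. A stable map is \emph{torically transverse} if every
component meets $T$ and the image avoids the orbits of codimension at least two.

\begin{lem}\label{lem:degree}
If $O=T$, then $e\le c(\varphi)$, with equality if and only if every $v_j$ is
a ray generator. In that case $\varphi$ is torically transverse and crosses $W$
transversally.
\end{lem}

\begin{proof}
Lift $\varphi$ to $\widetilde X_0$. There are no exceptional divisors, so
$c(\varphi)$ is the intersection number of the lift with the toric boundary.
Write $v_j=\sum a_ku_k$, where the $u_k$ generate a smooth cone containing
$v_j$. In the chart of this cone, the $k$-th coordinate vanishes to order $a_k$
at $p_j$. Thus $p_j$ contributes $\sum a_k\ge1$, with equality exactly when
$v_j$ is one of the $u_k$.
\end{proof}

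\section{Counting rational curves by tropical curves}\label{sec:main}

\subsection{Tropical curves}
A \emph{degree} is an unordered list $\Delta=(v_1,\dots,v_e)$ of nonzero vectors
in $N$ with sum zero. We fix an order, and write $\Aut\Delta$ for the group of
permutations of the indices which preserve the list.

An \emph{$l$-marked rational tropical curve} $(\Gamma,\mathbf E,h)$ consists of
a trivalent tree $\Gamma$ with positive integer weights $w(E)$, a list
$\mathbf E=(E_1,\dots,E_l)$ of edges, and a proper map
$h\colon\Gamma\to N_\bR$. The map embeds each edge $E$ in a line with primitive
direction $u_E\in N$, and the outgoing vectors $w(E)u_E$ sum to zero at each
vertex. The degree of the curve is the list of these vectors for the unbounded
edges. We allow $\Gamma$ to be a line.

It is convenient to replace the marked edges by contracted legs.
A \emph{labelled tree} $G$ is a tree whose vertices have valency at least three,
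with $e+l$ legs (unbounded edges) labelled $p_1,\dots,p_e,x_1,\dots,x_l$. We
orient it away from the leg $x_1$. For an edge $E$, let $v_E$ be the sum of the
$v_j$ over the legs $p_j$ equal to or beyond $E$. A point $a\in N_\bR$ and
lengths $\lambda_E>0$ of the bounded edges determine a balanced map
$G\to N_\bR$. It has slope $v_E$ along $E$, and contracts the leg $x_i$ to the
point
\begin{equation}\label{eq:position}
 a+\sum_{E\text{ between }x_1\text{ and }x_i}\lambda_Ev_E .
\end{equation}

\subsection{Incidence conditions}
Fix an integer $c\ge2$ and rational subspaces $L_1,\dots,L_l\subset N_\bR$ of
codimensions $d_i+1\ge1$, with
\begin{equation}\label{eq:dim}
 \sum_i d_i=c+n-3 .
\end{equation}
In particular $l\ge1$. Put $N_i=L_i\cap N$ and $T_i=N_i\otimes\bC^*$, and let
\[
 N'=\bigoplus_i N/N_i,\qquad T'=\prod_i T/T_i .
\]
Both have rank $r=c+n-3+l$.

\subsubsection{Tropical conditions}
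A point $\bfA\in N'_\bR$ is a list of affine subspaces $A_i$ parallel to $L_i$.
A marked tropical curve \emph{matches} $\bfA$ if $h(E_i)$ meets $A_i$ for all
$i$. Its multiplicity is
\begin{equation}\label{eq:mult}
 \mathfrak D\cdot\prod_{E\text{ bounded}}w(E)\cdot\prod_i w(E_i)\,\delta_i .
\end{equation}
Here $\delta_i=[\overline N_i:\bZ u_{E_i}+N_i]$ with
$\overline N_i=(\bR u_{E_i}+L_i)\cap N$, and $\mathfrak D$ is the index of the
image of
\begin{align*}
 \operatorname{Map}(\Gamma^{[0]},N)&\to
 \prod_{E\text{ bounded}}N/\bZ u_E\times\prod_iN/\overline N_i,\\
 H&\mapsto\bigl((H(\partial^+E)-H(\partial^-E))_E,\ (H(\partial^-E_i))_i\bigr),
\end{align*}
where $\Gamma^{[0]}$ is the set of vertices and $\partial^\pm E$ are the
vertices of $E$ (only $\partial^-E$ if $E$ is unbounded). In \cite{N} the factor
$w(E_i)$ is printed both in the total weight and in $\delta_i$. It should be
taken once, as in \eqref{eq:mult}. If $\Gamma$ is a line, $\mathfrak D$ is
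undefined and the multiplicity is the number $|\det F_G|$ below. Let
$N_{trop}(\Delta,\bfA)$ be the sum of the multiplicities of the matching curves
of degree $\Delta$.

Let $\Delta$ be a degree with $e\le c$. For a labelled tree $G$ with $b$ bounded
edges, the points \eqref{eq:position} taken modulo $L_i$ define a linear map
\[
 F_G\colon N\oplus\bZ^b\to N'.
\]
A \emph{solution} is a triple $(G,a,\lambda)$ with all $\lambda_E>0$ and
$F_G(a,\lambda)=\bfA$. We take $\bfA$ \emph{general}, that is, outside the
finitely many proper subspaces which occur as images of the maps
$F_G\otimes\bR$. We have $n+b\le n+e+l-3\le r$. So for every solution $e=c$,
the tree $G$ is trivalent, and $\det F_G\neq0$.

\begin{lem}\label{lem:mult}
$\displaystyle|\Aut\Delta|\cdot N_{trop}(\Delta,\bfA)
=\sum_{\text{solutions}}|\det F_G|$.
\end{lem}

\begin{proof}
In a solution no column of $F_G$ vanishes. So each bounded edge has $v_E\ne0$
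and has some $x_i$ beyond it. Erasing the legs $x_i$ therefore leaves
a matching tropical curve with labelled ends. Conversely, such a curve gives
a solution if we attach $x_i$ at a point of $E_i$ over $A_i$. This point is
unique, since otherwise sliding it would contradict $\det F_G\ne0$.

The group $\Aut\Delta$ permutes the solutions freely. Indeed, a nontrivial
stabilizer would exchange the two branches beyond some vertex. These would
contain no $x_i$ and would start with the same slope $v\ne0$. The incoming edge
would have slope $2v\neq0$, so it would be bounded, with no $x_i$ beyond it.

It remains to identify $|\det F_G|$ with \eqref{eq:mult}. Take variables
$H\in\operatorname{Map}(\Gamma^{[0]},N)$, an integer $s_E$ for each bounded
edge of $\Gamma$, and integers $m_1,\dots,m_l$. Let $\Psi$ be the linear map
with components
\begin{align*}
 H(\partial^+E)-H(\partial^-E)-s_E\,w(E)u_E&\in N,\\
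 H(\partial^-E_i)+m_i\,w(E_i)u_{E_i}&\in N/N_i .
\end{align*}
Since $\Gamma$ is a tree, the first line is surjective. Its kernel is freely
parametrized by the position of one vertex, the lengths $s_E$ and the positions
$m_i$ of the legs. These data and $(a,\lambda)$ are integral linear functions
of each other, and on this kernel the second line is $F_G$. So the image of
$\Psi$ has index $|\det F_G|$. On the other hand, $\Psi$ embeds the sublattice
$\{H=0\}$ in $\prod\bZ u_E\times\prod\overline N_i/N_i$ with index
$\prod w(E)\prod w(E_i)\delta_i$. The induced map of quotients is the one
defining $\mathfrak D$.
\end{proof}

\subsubsection{Holomorphic conditions}
A point $\xi\in T'$ is a list of cosets of the $T_i$. Let
$\bfZ=(Z_1,\dots,Z_l)$ be their closures in $X_0$. We take $\xi$
\emph{general}, that is, in a suitable dense Zariski open set. We call $\bfZ$
\emph{transversal} if $Z_i\cap O$ is empty or of codimension $d_i+1$ in $O$,
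for every $i$ and every orbit $O$.

Following \cite[Assumption 1 and Section 3.2.2]{N}, we suppose that each $Z_i$
is the limit of a continuous family of cycles $Z_{i,t}\subset X_t$, and that
$Z_{i,t}$ agrees with $\phi_t^{-1}(Z_i)$ on $\phi_t^{-1}(T)$. We write
$\bfZ_t=(Z_{i,t})_i$. A stable map with markings $x_i$ \emph{passes through}
$\bfZ_t$ if it sends each $x_i$ into $Z_{i,t}$.

\subsection{Degrees and homology classes}
Suppose the vectors of $\Delta$ lie on rays of the fan. Then the maps
\eqref{eq:map} with $O=T$ form a connected family in the smooth locus of $X_0$,
and $\phi_t^{-1}$ carries them to a class $\beta_\Delta\in H_2(X,\bZ)$. For
a class $\beta$, let $\Delta_\beta$ be the set of these degrees with
$\beta_\Delta=\beta$. These are the degrees attached to $\beta$ in
\cite[Section 3.4]{N}.

From now on $c=-K_X\cdot\beta$. The set $\Delta_\beta$ is finite, and its members
have $2\le e\le c$ by Lemma \ref{lem:degree}. If \eqref{eq:dim} fails, all the
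counts are zero by convention, so we keep that assumption.

\subsection{The evaluation map}
Let $\Delta$ be a degree with $e=c$. Let $\cM_\Delta$ be the space of maps
\eqref{eq:map} with $O=T$, with labelled distinct points
$p_1,\dots,p_e,x_1,\dots,x_l$, up to automorphisms of $\bP^1$. We put
$x_1=\infty$. A point of $\cM_\Delta$ then consists of $g=\varphi(x_1)\in T$ and
a configuration
\[
 S=\{p_1,\dots,p_e,x_2,\dots,x_l\}
\]
in the affine line, up to translation and scaling. Thus $\cM_\Delta$ is smooth
and irreducible of dimension $r$. The points $\varphi(x_i)$ taken modulo $T_i$
define a morphism $\ev\colon\cM_\Delta\to T'$. Let $\deg(\ev)$ be the number of
points in its general fibre.

\begin{prop}\label{prop:corr}
$\displaystyle\deg(\ev)=\sum_{\text{solutions}}|\det F_G|$.
\end{prop}

\begin{proof}
Let $K=\bC((\tau^\bR))$ be the field of Hahn series. It is algebraically closed,
and complete for its valuation $\nu$. The set $\tau^{\bfA}\,T'(\bC)$ is Zariski
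dense in $T'(K)$. So there is a point $\eta\in T'(K)$ with $\nu(\eta)=\bfA$
which has exactly $\deg(\ev)$ preimages in $\cM_\Delta(K)$. We count them.

\emph{The tree of a point.}
The nonempty intersections of a configuration $S\subset K$ with balls are nested
or disjoint. So they form a labelled tree $G$: the singletons are legs, the other
sets are vertices, and $x_1$ is attached to the vertex $S$. For a vertex $V$, put
$\rho_V=\min_{z,z'\in V}\nu(z-z')$, and give an edge $E$ from $V$ to $V'$ the
length $\lambda_E=\rho_{V'}-\rho_V>0$. Then $\nu(x_i-p_j)-\rho_S$ is the total
length of the bounded edges which have both $x_i$ and $p_j$ beyond them. Since
$\sum v_j=0$, formula \eqref{eq:map} gives
\[
 \nu(\ev(g,S))=F_G(\nu(g),\lambda).
\]
So every preimage of $\eta$ determines a solution.

\emph{Coordinates for a fixed tree.}
Fix a solution $(G,a,\lambda)$, so that $G$ is trivalent. For each vertex $V$,
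choose one leg in each of the two branches beyond $V$, and let $y_V$ be the
difference of the two corresponding points of the configuration. Suppose the
paths from $x_1$ to two legs $z,z'$ separate at $V$. By induction from the legs,
$z-z'$ is $\pm y_V$ plus an integral combination of the $y_{V'}$ with $V'$
beyond $V$. There are $|S|-1$ vertices, so the $y_V$ are linear coordinates on
configurations up to translation. Scale so that $y_V=1$ at the first vertex, and
put $q_E=y_{V'}/y_V$ for an edge $E$ from $V$ to $V'$. For $z,z'$ as above we get
\begin{equation}\label{eq:diff}
 z-z'=\pm\,(1+P(q))\prod_{E\text{ between }x_1\text{ and }V}q_E,
\end{equation}
where $P$ is an integral polynomial without constant term. Hence the
configurations with tree $G$ correspond exactly to the tuples $q$ with
$0<\nu(q_E)<\infty$ for all $E$.

\emph{The count.}
Let $\Phi\colon T\times\mathbb G_m^b\to T'$ be the homomorphism of tori defined
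by $F_G$. Substituting \eqref{eq:diff} in \eqref{eq:map}, we find
\[
 \ev(g,q)=\epsilon\,\Phi(g,q)\,U(q).
\]
Here $\epsilon$ has coordinates $\pm1$, and the coordinates of $U$ are series in
$\bQ[[q]]$ with constant term $1$. Since $\det F_G\ne0$, we can write
$U=\Phi(R)$ with $R=\exp(F_G^{-1}\log U)$. Put
\[
 (g',q')=(g,q)\cdot R(q).
\]
As $R(0)=1$, the formal inverse function theorem shows that this substitution has
an inverse of the same form. Both converge when all $\nu(q_E)>0$, and both
preserve valuations. So the substitution is a bijection of the set of points
with tree $G$, and it turns the equation $\ev=\eta$ into
\[
 \Phi(g',q')=\epsilon^{-1}\eta .
\]
This equation has $|\det F_G|$ roots in the torus. All of them have valuation
$F_G^{-1}(\bfA)=(a,\lambda)$, so all of them satisfy $\nu(q'_E)>0$.
\end{proof}

\subsection{Stable maps in $X_0$ and their lifts}

\begin{df}\label{df:tame}
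A nonconstant map $\varphi\colon\bP^1\to X_0$, written as in \eqref{eq:map}, is
\emph{tame} if
\[
 e+\max(0,\ \dim O-\dim O'-2)\le c(\varphi)
\]
for every orbit $O'$ which it meets. A rational stable map is tame if all its
nonconstant components are. It is \emph{standard} if its domain is $\bP^1$, its
orbit is $T$, every $v_j$ is a ray generator, and every marking maps to $T$.
\end{df}

Torically transverse maps are tame by Lemma \ref{lem:degree}.

\begin{lem}\label{lem:count}
Let $\bfZ$ be general and $J\subset\{1,\dots,l\}$. Let $\varphi$ be
a nonconstant tame rational stable map with $c(\varphi)\le c$, marked by $J$,
with $\varphi(x_i)\in Z_i$ for $i\in J$. Suppose that $\bfZ$ is transversal or
that $\varphi$ is torically transverse. Then
\[
 \sum_{i\in J}d_i\le c(\varphi)+n-3,
\]
and if equality holds, $\varphi$ is standard.
\end{lem}

\begin{proof}
Let $\varphi_1,\dots,\varphi_s$ be the nonconstant components, with data
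$O_k,e_k$ as in \eqref{eq:map} and $c_k=c(\varphi_k)$. Start the numbering with
a component in $W$, if there is one. Continue it so that each $\varphi_k$ with
$k\ge2$ has a point $y_k$ with the same image as a point $y_k'$ of an earlier
component. Replace each marking on a constant component by a point of some
$\varphi_k$ with the same image.

Fix the discrete data: the orbits, the vectors $v_j$, the component containing
each chosen point, and the coincidences among these points and the $p_j$. There
are finitely many possibilities, because the degree of any given character on
$\varphi_k$ is bounded in terms of $c$. We count parameters up to
reparametrization of the $\varphi_k$, which acts with finite stabilizers.

The map $\varphi_1$ has $e_1+\dim O_1-3\le c_1+n-3$ parameters, and the inequality
is strict if $O_1\ne T$. For $k\ge2$, let $O'$ be the orbit containing
$\varphi_k(y_k)$, and put $m=\dim O_k-\dim O'$. The pair $(\varphi_k,y_k)$ has
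$e_k+\dim O_k-3$ parameters, and one more if $m=0$. The torus $T$ acts on these
pairs and is transitive on $O'$. So prescribing $\varphi_k(y_k)$ leaves
\[
 e_k+\max(m,1)-3
\]
parameters. By tameness this is at most $c_k-1$, and at most $c_k-2$ if $m=0$.
The point $y'_k$ adds at most one parameter, so the $k$-th step adds at most
$c_k$. If no component lies in $W$, then $y'_k$ can move only when $m=0$, and the
step adds at most $c_k-1$.

Altogether there are at most $c(\varphi)+n-3$ parameters, with equality only if
$s=1$, $O_1=T$ and $e_1=c_1$. The markings add at most $|J|$, and fewer if two
of them coincide or one of them is some $p_j$.

In the orbit containing $\varphi(x_i)$, the variety $Z_i$ has codimension at
least $d_i+1$. This is our hypothesis if $\bfZ$ is transversal. If $\varphi$ is
torically transverse, it follows from $\dim(Z_i\cap W)<\dim Z_i$. Now $T^J$ is
transitive on the product of these orbits. In a homogeneous space, a general
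translate of a subvariety misses any given constructible set whose dimension is
less than its codimension \cite{Kl}. So the number of parameters is at least
$\sum_{i\in J}(d_i+1)$, which proves the inequality.

In the case of equality, $s=1$, $O_1=T$, and the $v_j$ are ray generators by
Lemma \ref{lem:degree}. The markings give distinct points of
$\varphi_1^{-1}(T)$. A tree of constant components would carry at least two
markings by stability, so there is none.
\end{proof}

\begin{prop}\label{prop:lift}
Let $\bfZ$ be general, and let $\varphi$ be a standard map of degree $\Delta$
through $\bfZ$ with $c(\varphi)=c$. Then $\varphi$ has no nontrivial automorphism.
It has a neighbourhood in the space of stable maps which, for each small $t>0$,
contains exactly one map $\varphi_t$ to $X_t$ through $\bfZ_t$. The map
$\varphi_t$ has class $\beta_\Delta$, is unobstructed, and satisfies the
incidence conditions transversally with sign $+1$.
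\end{prop}

We call $\varphi_t$ the \emph{lift} of $\varphi$.

\begin{proof}
Label the $p_j$, so that $\varphi\in\ev^{-1}(\xi)\subset\cM_\Delta$. Since $\xi$
is general, $\ev$ is a local isomorphism at $\varphi$. In particular
$d\varphi(x_1)\ne0$, for otherwise moving $x_1$ alone would give a vector in the
kernel of $d\ev$. An automorphism of the marked map is therefore the identity
near $x_1$, and hence everywhere.

By flatness, $\frakX\to B$ is a submersion along the smooth locus of $X_0$, which
contains the image of $\varphi$. The vector fields of $T$ generate
$\varphi^*TX_0$ at the general point. So its summands have nonnegative degree,
and $H^1(\varphi^*TX_0)=0$. It follows that $H^1(\varphi^*T\frakX)=0$ and that
$H^0(\varphi^*T\frakX)\to T_0B$ is onto.

By Kodaira's theorem \cite{Ko}, the deformations of a compact submanifold whose
normal bundle has $H^1=0$ form a manifold, with tangent space $H^0$ of that
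bundle. Apply this to the graph of $\varphi$ in $\bP^1\times\frakX$, add the
markings, and divide by $\Aut\bP^1$. Every map lies in a fibre, so we obtain
a smooth neighbourhood $\cU$ of $\varphi$ with a submersion $\cU\to B$. Its fibre
$\cU_0$ is a neighbourhood of $\varphi$ in $\cM_\Delta$, since nearby maps still
cross $W$ transversally.

On $\cU_t$ the incidence conditions read
\[
 \bigl(\phi_t(\psi(x_i))\bmod T_i\bigr)_i=\xi .
\]
This equation is smooth in $(\psi,t)$, and at $t=0$ it is $\ev(\psi)=\xi$. The
implicit function theorem gives a unique root $\varphi_t$ near $\varphi$. The
Jacobian is positive at $t=0$ because $\ev$ is holomorphic, so it is positive
for small $t$. Finally, $H^1(\varphi_t^*TX_t)=0$ by semicontinuity, and
$\varphi_t$ is homotopic to $\phi_t^{-1}\circ\varphi$.
\end{proof}

\subsection{Counting invariants}
We compare the following numbers. All stable maps are rational and $l$-marked.
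\begin{itemize}
\item $N_{X_t}(\beta,\bfZ_t)$ is the number, possibly infinite, of stable maps to
$X_t$ of class $\beta$ through $\bfZ_t$.
\item $N_{X_0}(\Delta_\beta,\bfZ)$ is the number of torically transverse stable
maps to $X_0$ through $\bfZ$ whose degree, the list of the $v_j$ of all
components, lies in $\Delta_\beta$.
\item $N^{trans}_{X_t}(\beta,\bfZ_t)$ is the number of lifts of the latter maps.
\item $N_{trop}(\Delta_\beta,\bfA)$ is the sum of $N_{trop}(\Delta,\bfA)$ over
$\Delta\in\Delta_\beta$.
\end{itemize}
A \emph{limit map} is a stable map to $X_0$ which is the limit of maps counted by
$N_{X_{t_k}}(\beta,\bfZ_{t_k})$, for some sequence $t_k\to0$. It passes through
$\bfZ$ and has $c(\varphi)=c$.

\begin{thm}\label{thm:main}
Let $\bfZ$ and $\bfA$ be general.
\begin{enumerate}[(i)]
\item For all small $t>0$,
\[
 N^{trans}_{X_t}(\beta,\bfZ_t)=N_{X_0}(\Delta_\beta,\bfZ)
 =N_{trop}(\Delta_\beta,\bfA).
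\]
This number is independent of $\bfZ$, $\bfZ_t$ and $\bfA$.
\item Let $\bfZ$ be transversal. Then $N_{X_t}(\beta,\bfZ_t)$ equals this number
for all small $t>0$ if and only if every limit map is tame. In that case the
number is the Gromov-Witten invariant $I_{0,l,\beta}(\alpha_1,\dots,\alpha_l)$
of $X$, where $\alpha_i$ is Poincar\'e dual to $Z_{i,t}$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) By Lemma \ref{lem:count} and \eqref{eq:dim}, the maps counted by $N_{X_0}$ are
standard. So degrees with $e<c$ contribute neither to $N_{X_0}$ nor to
$N_{trop}$. For $e=c$, the maps of degree $\Delta$ are the orbits of $\Aut\Delta$
on $\ev^{-1}(\xi)$. The action is free because the maps have no automorphisms.
Their number is thus $\deg(\ev)/|\Aut\Delta|$, which involves no choices. It equals
$N_{trop}(\Delta,\bfA)$ by Lemma \ref{lem:mult} and Proposition \ref{prop:corr}.
Each map has exactly one lift by Proposition \ref{prop:lift}, and distinct maps
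have distinct lifts for small $t$.

(ii) If equality holds for all small $t$, every map counted by $N_{X_t}$ is
a lift. Then every limit map is standard, hence tame. Otherwise there are
$t_k\to0$ and maps $\psi_k$ counted by $N_{X_{t_k}}$ but not by
$N^{trans}_{X_{t_k}}$. We may assume that they converge to a limit map $\psi$.
If $\psi$ were tame, it would be standard by Lemma \ref{lem:count}. By
Proposition \ref{prop:lift}, $\psi_k$ would be its lift for large $k$, and its
degree would lie in $\Delta_\beta$. This contradicts the choice of $\psi_k$.

The Gromov-Witten invariant is the pairing of the virtual class with a class
supported on the maps through $\bfZ_t$. On the unobstructed locus the virtual
class is the usual fundamental class (see \cite[Chapter 7]{CK}). If all the maps
through $\bfZ_t$ are lifts, each contributes $+1$ by Proposition
\ref{prop:lift}. The invariants of $X_t$ and $X$ agree by deformation invariance.
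\end{proof}

\begin{cor}\label{cor:criteria}
Let $\bfZ$ be general and transversal. The equalities \eqref{eq:claim} hold, and
compute the Gromov-Witten invariant, in each of the following cases.
\begin{enumerate}[(a)]
\item Every nonconstant $\varphi\colon\bP^1\to X_0$ with $c(\varphi)\le c$ is tame.
\item We have $n\le3$, and every rational curve $C\subset W$ satisfies
\[
 \sum_{i:\ Z_i\cap C\ne\emptyset}d_i<-K_{X_0}\cdot C .
\]
This is automatic if $n=2$, or if $n=3$ and no $Z_i$ is a curve.
\end{enumerate}
\end{cor}

\begin{proof}
Case (a) is immediate. In case (b), a map with orbit $T$ is tame by Lemma
\ref{lem:degree}, since it has $e<c(\varphi)$ if it meets an orbit of codimension
three. So it suffices to show that a limit map has no nonconstant component in $W$.

Assign each $i$ to a nonconstant component $\varphi_k$ which meets $Z_i$, and let
$\kappa_k$ be the sum of the $d_i$ assigned to $\varphi_k$. Then
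$\sum\kappa_k=c+n-3$. If $\varphi_k$ meets $T$, then
$\kappa_k\le c(\varphi_k)+n-3$ by Lemma \ref{lem:count}. Otherwise
$\kappa_k\le c(\varphi_k)-1$ by hypothesis. For $n=3$, summing excludes components
in $W$. For $n=2$, summing shows that there is only one nonconstant component.
It meets $T$, because $\sum d_i>0$ forces some $Z_i$ to be a point.

For the last assertion, note that the points $Z_i$ miss $W$, and that
hypersurfaces have $d_i=0$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{The flag manifold $F_3$}
Up to the names and signs of the coordinates, the degeneration of
\cite[Section 4.1]{N} is
\[
 X_t=\{(a,b)\in\bP^2\times\bP^2\mid a_1b_1+a_2b_2+t\,a_3b_3=0\},
 \qquad -K=\cO(2,2).
\]
Corollary \ref{cor:criteria}(b) justifies the tropical computation of the point
invariants given there. With curves as conditions, \eqref{eq:claim} fails.

Let $Z_1,Z_2$ be general fibres of $a\colon X_0\to\bP^2$. They are orbit closures
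of the subtorus which scales $b_3$, and they have $e=2=c(Z_i)$. By Lemma
\ref{lem:degree} they lie in the smooth locus and are transversal to all toric
strata. The cycles $Z_{i,t}=\phi_t^{-1}(Z_i)$ are homologous to fibres of $a$.
Let $\beta$ be the class of a fibre of $b$. Then $c=2=d_1+d_2$ and
$\Delta_\beta\neq\emptyset$, so all the hypotheses of \cite[Theorem 3.24]{N} hold.

Since $F_3$ is homogeneous, its invariants count curves through general
translates of the conditions \cite{FP}. The curves of class $\beta$ correspond to
the lines of the $a$-plane, and one line passes through two points. So the
invariant is $1$, and therefore $N_{X_t}\ge1$. On the other hand, on a curve of
this class in $X_0$ which meets $T$, the ratio $a_1/a_2=-b_2/b_1$ is constant.
Such a curve cannot meet both $Z_1$ and $Z_2$. Hence
\[
 N_{X_t}\ge1,\qquad N_{X_0}=N_{trop}=0 .
\]
In the coordinates of \cite[Proposition 4.2]{N}, this vanishing says that no line
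of direction $(0,1,0)$ meets two general lines of direction $(1,0,0)$.

The limit map is a line in the plane $\{b=[0:0:1]\}\subset W$. It has $e=3>c$,
so it is not tame. This locates the error. The proof of \cite[Lemma 3.19]{N}
asserts that maps into a boundary stratum have a smaller virtual dimension than
maps to $X_0$, but these lines have $2=c+n-3$ parameters.

The failure is not special to tropical curves without vertices. Let $\beta$ have
degree $2$ in $a$ and degree $1$ in $b$, and impose one point and four fibres of
$a$. The $a$-image must be the conic $Q$ through five general points. In $F_3$,
the map $b$ is the pencil of lines through a point of $Q$, and the given flag
determines that point. So the invariant is $1$. In $X_0$, the function $a_1/a_2$
has degree $2$ on $Q$, while $b_2/b_1$ has degree at most $1$. So $N_{trop}=0$.

\subsection{The intersection of two quadrics}
In \cite[Section 4.2]{N}, the moduli space of rank two bundles on a genus two
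curve degenerates to $X_0=\{xy=zw=uv\}\subset\bP^5$. Here $-K=\cO(2)$, and the
ray generators are
\[
 \pm(1,0,0),\quad\pm(0,1,0),\quad\pm(0,1,1),\quad\pm(1,0,1).
\]
A general line in one of these four directions meets only the two corresponding
divisors. So Corollary \ref{cor:criteria}(b) applies to any number of points
together with lines of pairwise different directions.

For example, let $\beta$ be the class of a line, and impose lines of directions
$(1,0,0)$ and $(0,1,0)$. Each of the other two directions gives one tropical line
of multiplicity $1$, so the invariant is $2$. With two parallel lines as
conditions, the tropical count is $0$. Thus the inequality in Corollary
\ref{cor:criteria}(b) cannot be made weak, and the independence of the directions
stated in \cite[Remark 4.8]{N} fails.

\subsection{Higher dimensions}
For $n\ge3$, consider the quadrics
\[
 X_t=\{xy-zw+t(u_1^2+\dots+u_{n-2}^2)=0\}\subset\bP^{n+1}.
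\]
Blowing up $\{x=z=0\}$ gives a small resolution of $X_0$. A map
$\varphi\colon\bP^1\to X_0$ given by forms of degree $d$ has $c(\varphi)=nd$.
Unless $x,y,z,w$ all vanish on it, write
$(x,y,z,w)=(a_1b_1,a_2b_2,a_1b_2,a_2b_1)$ with $\deg a+\deg b=d$. The nonzero
forms among the $a_i,b_i,u_i$ have at most $nd$ zeros in total. If $m\ge1$ of them
vanish at a point, then $e+m-1\le nd$, and the dimension of the orbit drops there
by at most $m+1$. So $\varphi$ is tame. By Corollary \ref{cor:criteria}(a),
\eqref{eq:claim} holds for quadrics of every dimension, in particular for the
Grassmannian $Gr(2,4)$.

In general, however, \eqref{eq:claim} fails even for point conditions. Take the
trivial degeneration of the toric manifold
\[
 X=\bP(\cO\oplus\cO(3,-3))\to\bP^3\times\bP^3 .
\]
It has disjoint sections $Y$ and $Y'$ with normal bundles $\cO(-3,3)$ and
$\cO(3,-3)$. The class $-K_X$ restricts to $\cO(1,7)$ and $\cO(7,1)$ on them and
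has degree $2$ on a fibre, so $X$ is Fano. Let $\beta$ have bidegree $(1,1)$ and
$Y\cdot\beta=Y'\cdot\beta=0$. The bundle is trivial over a general curve of
bidegree $(1,1)$, so $\beta$ is the class of a torically transverse curve. We have
$c+n-3=8+4=12$, which corresponds to two point conditions.

Let the two points lie over $(p,p')$ and $(q,q')$. Take the three fibres over
$(p,p')$, $(q,p')$ and $(q,q')$. Join the first two by a line of bidegree $(1,0)$
in $Y$, and the last two by a line of bidegree $(0,1)$ in $Y'$. This chain is
a stable map of class $\beta$ through both points, and it is not a lift. Hence
$N_{X_t}>N^{trans}_{X_t}=N_{trop}$.

\begin{thebibliography}{99}
\bibitem{CL}{\sc K. Chan and N. C. Leung,}
{\it Mirror symmetry for toric Fano manifolds via SYZ transformations.}
arXiv:0801.2830.
\bibitem{CK}{\sc D. Cox and S. Katz,}
{\it Mirror symmetry and algebraic geometry.}
Math. Surveys Monogr. 68, Amer. Math. Soc., 1999.
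\bibitem{DP}{\sc C. De Concini and C. Procesi,}
{\it Wonderful models of subspace arrangements.}
Selecta Math. (N.S.) 1 (1995), 459--494.
\bibitem{FP}{\sc W. Fulton and R. Pandharipande,}
{\it Notes on stable maps and quantum cohomology.}
Proc. Sympos. Pure Math. 62, Part 2, Amer. Math. Soc., 1997, 45--96.
\bibitem{GKM}{\sc A. Gathmann, M. Kerber and H. Markwig,}
{\it Tropical fans and the moduli spaces of tropical curves.}
Compos. Math. 145 (2009), 173--195.
\bibitem{G}{\sc A. Gross,}
{\it Correspondence theorems via tropicalizations of moduli spaces.}
arXiv:1406.1999.
\bibitem{Kl}{\sc S. Kleiman,}
{\it The transversality of a general translate.}
Compos. Math. 28 (1974), 287--297.
\bibitem{Ko}{\sc K. Kodaira,}
{\it A theorem of completeness of characteristic systems for analytic families
of compact submanifolds of complex manifolds.}
Ann. of Math. 75 (1962), 146--162.
\bibitem{MR}{\sc T. Mandel and H. Ruddat,}
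{\it Descendant log Gromov-Witten invariants for toric varieties and tropical
curves.} arXiv:1612.02402.
\bibitem{M}{\sc G. Mikhalkin,}
{\it Enumerative tropical algebraic geometry in $\bR^2$.}
J. Amer. Math. Soc. 18 (2005), 313--377.
\bibitem{N}{\sc T. Nishinou,}
{\it Toric degenerations, tropical curves and Gromov-Witten invariants of Fano
manifolds.} arXiv:1001.2884.
\bibitem{NNU}{\sc T. Nishinou, Y. Nohara and K. Ueda,}
{\it Toric degenerations of Gelfand-Cetlin systems and potential functions.}
arXiv:0810.3470.
\bibitem{NS}{\sc T. Nishinou and B. Siebert,}
{\it Toric degenerations of toric varieties and tropical curves.}
Duke Math. J. 135 (2006), 1--51.
\bibitem{R}{\sc D. Ranganathan,}
{\it Skeletons of stable maps I: Rational curves in toric varieties.}
arXiv:1506.03754.
\bibitem{T}{\sc I. Tyomkin,}
{\it Enumeration of rational curves with cross-ratio constraints.}
arXiv:1509.07453.
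\end{thebibliography}

\end{document}
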